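\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\tM}{\widetilde{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Constant Gauss curvature in negative curvature]
{Nonuniqueness of convex hypersurfaces of constant Gauss curvature in negatively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Labourie's uniqueness theorem for the asymptotic Plateau problem for Gauss curvature fails in every ambient dimension greater than three, even in the universal covers of closed manifolds with arbitrarily pinched negative curvature. Uniqueness also fails for every curvature quotient $H_n/H_l$ with $n-l\geq3$.
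\end{abstract}

\maketitle

\section{Introduction}\label{Int}

This paper concerns the uniqueness of convex hypersurfaces of constant curvature with prescribed behavior at infinity. Let $M$ be a closed Riemannian manifold of dimension $n+1$ with $\sec\leq-1$, let $\tM$ be its universal cover, and let $\Omega$ be an open subset of the ideal boundary $\partial_\infty\tM$. Given $\sigma\in(0,1)$, the asymptotic Plateau problem asks for a closed convex set $C\subset\tM$ whose boundary $\Sigma$ is smooth and strictly convex, with
\be\label{Int1}
\left\{
\begin{aligned}
&f(\kappa[\Sigma])=\sigma,\\
&\partial_\infty C=\partial_\infty\tM\setminus\Omega.
\end{aligned}
\right.
\ee
Here $\kappa[\Sigma]=(\kappa_1,\dots,\kappa_n)$ are the principal curvatures for the outward normal, and \emph{strictly convex} means that they are positive. The function $f$ is smooth, positive and symmetric on the positive cone of $\mathbb{R}^n$, and
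\be\label{Int2}
f_i:=\frac{\partial f}{\partial\kappa_i}>0,\qquad f(t\kappa)=tf(\kappa)\ \ (t>0),\qquad f(1,\dots,1)=1.
\ee
The standard examples are
\be\label{Int3}
f=(H_n/H_l)^{\frac1{n-l}},\qquad 0\leq l<n,
\ee
where $H_l$ is the normalized elementary symmetric polynomial of degree $l$. For $l=0$ the equation says that the Gauss curvature $K=\kappa_1\cdots\kappa_n$ equals $k=\sigma^n$.

For surfaces one has the following theorem of Labourie \cite{L00}.

\begin{theorem}\label{Intt0}
If $n=2$ and $f=K^{1/2}$, then problem \eqref{Int1} has at most one solution.
\end{theorem}

This is the counterpart of the uniqueness of the geodesic joining two ideal points. It underlies Labourie's description of the space of $k$-surfaces as a two dimensional analogue of the geodesic flow. Earlier, he had shown that geometrically finite ends of hyperbolic $3$-manifolds are foliated by $k$-surfaces \cite{L91}.

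It is natural to ask whether Theorem \ref{Intt0} holds for $n\geq3$. In hyperbolic space, Rosenberg and Spruck \cite{RS94} solved the Gauss curvature problem for smooth domains in all dimensions, and proved uniqueness for $n=2$. Guan, Spruck and Xiao \cite{GSX14} obtained uniqueness for mean convex and for strictly star-shaped domains. For general smooth domains, Guan and Spruck \cite{GS11} proved uniqueness under the condition
\be\label{Int4}
\sum f_i>\sum\kappa_i^2f_i\qquad\text{wherever }f<1;
\ee
see also the comparison theorem of Xiao \cite[Theorem 10.1]{X11}. Condition \eqref{Int4} holds for the functions \eqref{Int3} with $n-l\leq2$, but not for the Gauss curvature when $n\geq3$. In variable curvature, Smith extended parts of Labourie's theory to higher dimensions by replacing $K$ with the special Lagrangian curvature \cite{S13a}, and he solved compact Plateau problems for convex curvature functions \cite{S13b}. As far as we know, the question for $K$ itself has remained open.

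We answer it in the negative, and show that no pinching hypothesis restores the theorem. By a \emph{band of curvature $f=\sigma$} in $M$ we mean a smooth embedding $\Sigma\times(-1,1)\to M$, with $\Sigma$ closed and connected, all of whose slices are strictly convex and satisfy $f(\kappa)=\sigma$. Our main result is the following.

\begin{theorem}\label{Intt1}
Let $n\geq3$ and $\epsilon>0$. There are a closed manifold $M^{n+1}$ and a number $k_0\in(0,1)$ such that, for every $k\in(k_0,1)$, $M$ has a smooth metric with
\[
-1-\epsilon<\sec<-1
\]
which contains a band of curvature $K=k$. In $\tM$, problem \eqref{Int1} for $K=k$ has a one-parameter family of solutions with the same $\Omega$, and $\overline\Omega$ is a topological closed ball.
\end{theorem}

If we give up the pinching, every value of $k$ occurs.

\begin{theorem}\label{Intt2}
Let $n\geq3$. There is a closed manifold $M^{n+1}$ which has, for every $k\in(0,1)$, a smooth metric with $\sec<-1$ containing a band of curvature $K=k$. The last assertion of Theorem \ref{Intt1} holds for this metric.
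\end{theorem}

In these examples the cover of $M$ associated with the band has an end with no monotone foliation by convex hypersurfaces of constant Gauss curvature. Nonuniqueness also holds on open sets of metrics. These facts are Corollaries \ref{Unfc1} and \ref{Unfc2}.

The next result shows that, among the curvature quotients, \eqref{Int4} marks the exact dividing line.

\begin{theorem}\label{Intt3}
Let $f$ be given by \eqref{Int3}, put $p=n-l$, and let $\sigma\in(0,1)$. There is a closed $(n+1)$-manifold with $\sec\leq-1$ containing a band of curvature $f=\sigma$ if and only if $p\geq3$. In that case one can take
\be\label{Int5}
-b_p<\sec<-1,\qquad b_p=\frac{m}{p-m},\qquad m=\lfloor p/2\rfloor+1,
\ee
and problem \eqref{Int1} has a one-parameter family of solutions, with $\Omega$ the complement of a topological $(m-1)$-sphere.
\end{theorem}

\begin{remark}
We have $b_p\leq3$, and $b_p\to1$ as $p\to\infty$. The ``only if'' part of Theorem \ref{Intt3} is the usual consequence of \eqref{Int4} and is not new. Our metrics have nonconstant curvature, so the results say nothing about uniqueness in $\mathbb{H}^{n+1}$ itself. We do not decide whether $k$ can be kept fixed as $\epsilon\to0$ in Theorem \ref{Intt1}.
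\end{remark}

The failure of \eqref{Int4} does not by itself give a counterexample. One needs a field of shape operators on a closed hypersurface which violates \eqref{Int4} on average. By the Codazzi equation, the exterior derivative of that field is part of the ambient curvature. In order to keep $\sec\leq-1$, this term must be offset by more negative curvature in the normal planes, and that works against the instability we seek. We therefore use a field of determinant one which solves the Codazzi equation exactly in a collar of a totally geodesic hypersurface, and cut it off where the cost is smaller than the gain. Such fields are closely related to the bending of hyperbolic manifolds \cite{JM87,La83} and to the equivariant Minkowski problem \cite{BF17}.

Section \ref{For} collects the formulas and the hyperbolic manifolds that we need. In Section \ref{Def} we deform the ambient metric so as to turn a degenerate solution into a band. The shape operators are constructed in Section \ref{Sha}. The bands of Theorems \ref{Intt1} and \ref{Intt2} are obtained in Section \ref{Gau}, and those of Theorem \ref{Intt3} in Section \ref{Quo}. In Section \ref{Unf} we pass to the universal cover, which completes the proofs, and discuss foliations.

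\section{Formulas for hypersurfaces and ambient curvature}\label{For}

Throughout, $\zeta:\mathbb{R}\to[0,1]$ is a fixed smooth even function which is supported in $(-1,1)$, equals $1$ on $[-\frac12,\frac12]$, and is nonincreasing on $[0,\infty)$.

\subsection{Curvature along a hypersurface}
Let $\Sigma$ be a closed connected embedded hypersurface of $(M,\bar g)$, with unit normal $\nu$, induced metric $g$, connection $\nabla$ and shape operator $A=\bar\nabla\nu$. For a symmetric endomorphism $B$ we write $gB$ for the form $g(B\cdot,\cdot)$. In Fermi coordinates $\bar g=dt^2+g_t$, and at $t=0$
\be\label{For1}
\dot g_t=2gA,\qquad \ddot g_t=2g(A^2+P_0),
\ee
where $P_0$ is the symmetric endomorphism with $\langle P_0X,X\rangle=-\sec(X,\nu)$ for unit $X\in T\Sigma$. We call $P_0$ the \emph{normal curvature} of $\bar g$ along $\Sigma$.

Let $\Q$ be minus the curvature operator of $\bar g$, viewed as a quadratic form on bivectors and normalized so that $\Q=1$ in hyperbolic space. Thus $a<\Q<b$ implies $-b<\sec<-a$. For $\alpha\in\Lambda^2T\Sigma$ and $X\in T\Sigma$,
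\be\label{For2}
\Q(\alpha+\nu\wedge X)=\Q(\alpha)+2\mathcal{C}(\alpha,X)+\langle P_0X,X\rangle .
\ee
By the Gauss equation, the first term is determined by $g$ and $A$. By the Codazzi equation, $\mathcal{C}(\alpha,X)$ equals $\langle d^\nabla A(\alpha),X\rangle$ up to a fixed sign, where
\[
d^\nabla A(X\wedge Y)=(\nabla_XA)Y-(\nabla_YA)X .
\]
Given a smooth symmetric endomorphism field $P$ on $\Sigma$, we denote by $\Q[P]$ the form obtained from \eqref{For2} on replacing $P_0$ by $P$. It depends affinely on $P$.

Write $F(A)=f(\kappa)$, and let $\dot F=\{F^{ij}\}$ be the derivative of $F$ at $A$. It is positive definite, with eigenvalues $f_i$. Put
\be\label{For3}
L_P\phi=F^{ij}\nabla_{ij}\phi+\tr\big(\dot F(A^2-P)\big)\phi .
\ee
Under a variation with velocity $\phi\nu$, the shape operator has derivative $-\nabla^2\phi+\phi(P_0-A^2)$. Hence the first variation of $f(\kappa)$ is $-L_{P_0}\phi$.

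Finally, the shape operator of a hypersurface in the metric $e^{2w}\bar g$ is
\be\label{For4}
e^{-w}\big(A+\nu(w)I\big).
\ee

\subsection{Hyperbolic manifolds with wide collars}
The following fact is well known; see Millson \cite{M76} and Gromov--Thurston \cite{GT87}. We recall the argument.

\begin{lemma}\label{Forl1}
For every $W>0$ there is a closed hyperbolic manifold $M^{n+1}$ containing closed connected embedded totally geodesic submanifolds $Y_1\supset Y_2\supset\dots\supset Y_n$, where $Y_d$ has codimension $d$, trivial normal holonomy, and an embedded tubular neighborhood of radius $W$.
\end{lemma}

\begin{proof}
Realize $\mathbb{H}^{n+1}$ by means of the form $-\sqrt2x_0^2+x_1^2+\dots+x_{n+1}^2$. Its isometries with entries in $\mathbb{Z}[\sqrt2]$ form a cocompact lattice $\Gamma$ \cite{B63}. The principal congruence subgroups of level $3^i$ are normal and have trivial intersection. Only finitely many conjugacy classes of $\Gamma$ move some point by at most $4W$. So one of these subgroups, $\Gamma'$, has no nontrivial element doing so. Let $M=\mathbb{H}^{n+1}/\Gamma'$.

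The subspace $\Pi_d=\{x_1=\dots=x_d=0\}$ is the fixed set of an involution $\iota\in\Gamma$. Suppose that $h\in\Gamma'$ and that some point of $\Pi_d$ is within $2W$ of $h\Pi_d$. Then $h\iota h^{-1}\iota\in\Gamma'$ moves that point by at most $4W$. It is therefore trivial, and $h\Pi_d=\Pi_d$. Thus $\Pi_d$ projects to a closed submanifold $Y_d$ with the required tube.

An element of $\Gamma'$ preserving $\Pi_d$ acts on $(x_1,\dots,x_d)$ by an orthogonal matrix over $\mathbb{Z}[\sqrt2]$. The Galois conjugate matrix is also orthogonal, so all entries are $0$ or $\pm1$. The matrix is congruent to $I$ modulo $3$, hence equal to $I$.
\end{proof}

In particular, $Y_1$ is two-sided in $M$, and $Y_2$ is two-sided in $Y_1$ with a collar of radius $W$.

\section{Deforming the ambient metric}\label{Def}

In this section $(M,\bar g)$ is closed and satisfies $a<\Q<b$, where $0<a<b\leq\infty$. The hypersurface $\Sigma$ is strictly convex with $f(\kappa)=\sigma$, and $\sigma$ may be any positive constant. We call $P$ \emph{admissible} if $a<\Q[P]<b$ at every point of $\Sigma$. The admissible fields form a convex set containing $P_0$.

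The first lemma is an instance of the local flexibility principle of B\"ar and Hanke \cite{BH22}.

\begin{lemma}\label{Defl1}
Let $P$ be admissible. There is a metric on $M$ with $a<\Q<b$ in which $\Sigma$ has induced metric $g$, shape operator $A$ and normal curvature $P$.
\end{lemma}

\begin{proof}
Choose a smooth function $\eta:\mathbb{R}\to[0,1]$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For small $\delta>0$ put $\eta_\delta(t)=\eta(\delta\log(|t|/\delta))$, with $\eta_\delta(0)=1$. This function equals $1$ near $0$, vanishes for $|t|\geq\delta$, and satisfies $|t\eta_\delta'|+|t^2\eta_\delta''|\leq C\delta$. Replace $g_t$ by
\[
g_t+t^2\eta_\delta(t)\,g(P-P_0).
\]
By \eqref{For1}, the new metric has the stated data along $\Sigma$.

The added term and its derivatives of order at most two are $O(\delta)$, except for the second $t$-derivative, which is $2\eta_\delta\,g(P-P_0)+O(\delta)$. This derivative enters only the last term of \eqref{For2}. Hence the new curvature form at $(x,t)$, $|t|\leq\delta$, is
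\[
\Q\big[P_0+\eta_\delta(t)(P-P_0)\big](x)+O(\delta).
\]
By convexity and compactness, it lies strictly between $a$ and $b$ when $\delta$ is small.
\end{proof}

\begin{proposition}\label{Defp1}
Suppose that $P$ is admissible and that $L_P\phi=0$ for some smooth function $\phi>0$. Then $M$ has a metric with $a<\Q<b$ which contains a band of curvature $f=\sigma$ with $\Sigma$ as a slice.
\end{proposition}

\begin{proof}
By Lemma \ref{Defl1} we may assume $P=P_0$. Near $\Sigma$ put $v=t/\phi(x)$. The level sets of $v$ are strictly convex for small $|v|$. Let $\nu$ and $A$ now denote their unit normals and shape operators. The level sets leave $\Sigma$ with velocity $\phi\nu$, and $L_{P_0}\phi=0$, so
\be\label{Def1}
F(A)=\sigma+O(v^2).
\ee
By \eqref{For4}, they all satisfy $f=\sigma$ in the metric $e^{2w}\bar g$ provided that
\be\label{Def2}
F\big(A+\nu(w)I\big)=\sigma e^w .
\ee
Since $\sum f_i>0$, the implicit function theorem puts \eqref{Def2} in the form $\nu(w)=G(q,w)$, for points $q$ near $\Sigma$ and small $w$. The function $G$ is smooth, and $|G|\leq C(v^2+|w|)$ by \eqref{Def1}.

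This is an ordinary differential equation along the integral curves of $\nu$. Its solution with $w=0$ on $\Sigma$ is smooth near $\Sigma$, and Gronwall's inequality gives $|w|\leq C|v|^3$. Thus $w=v^3w_1$ with $w_1$ smooth. It follows that $w_\delta=\zeta(v/\delta)w$ has $C^2$ norm $O(\delta)$. For small $\delta$, the metric $e^{2w_\delta}\bar g$ still satisfies $a<\Q<b$, and the level sets with $|v|<\delta/2$ form the required band.
\end{proof}

\section{Shape operators of determinant one}\label{Sha}

Let $(\Sigma,g)$ be a closed connected $n$-manifold of constant curvature $-\gamma<0$. Let $Z\subset\Sigma$ be a closed two-sided totally geodesic hypersurface with a collar of radius greater than $2R$. On the collar,
\[
g=ds^2+\rho(s)^2g_Z,\qquad\rho(s)=\cosh(\sqrt\gamma\,s).
\]
For $\tau\in(0,1)$ put
\be\label{Sha1}
\chi(s)=\zeta\Big(\frac{s}{2R}\Big),\qquad
\mu=\big(1-\tau\chi\rho^{-n}\big)^{1/n},\qquad\lambda=\mu^{1-n}.
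\ee
Define $A=\lambda$ on $\partial_s$ and $A=\mu$ on $\partial_s^\perp$, and extend $A$ by the identity outside the collar. Then $A$ is smooth and positive definite, and $\det A=1$. We also need the function
\be\label{Sha2}
\xi=-\frac{\tau\chi'}{n\mu^{n-1}\rho^n}.
\ee
It is odd in $s$, nonnegative for $s>0$, and supported in $\{R\leq|s|\leq2R\}$.

\begin{lemma}\label{Shal1}
The field $A$ has the following properties.
\begin{enumerate}
\item[(i)] $|\langle d^\nabla A(\alpha),X\rangle|\leq|\xi|\,|\alpha|\,|X|$.
\item[(ii)] There is a smooth function $0<\omega\leq1$ on $\Sigma$, equal to $1$ on $\{|s|\leq R\}$, such that $\dv(\omega A^{-1})=0$.
\item[(iii)] If $n\geq3$, then $\tr A-\tr A^{-1}\geq0$, with strict inequality on $\{|s|\leq R\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
From \eqref{Sha1},
\[
\mu^{n-1}\mu'=-\frac{\tau\chi'}{n\rho^n}+\frac{\tau\chi}{\rho^n}\frac{\rho'}{\rho},
\qquad
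\mu^{n-1}(\mu-\lambda)=-\frac{\tau\chi}{\rho^n}.
\]
Therefore
\be\label{Sha3}
\mu'+(\mu-\lambda)\frac{\rho'}{\rho}=\xi .
\ee
For $X,Y\perp\partial_s$ we have $(\nabla_{\partial_s}A)X=\mu'X$ and
\[
(\nabla_XA)\partial_s=(\lambda-\mu)\frac{\rho'}{\rho}X,\qquad
(\nabla_XA)Y=(\lambda-\mu)\frac{\rho'}{\rho}\langle X,Y\rangle\partial_s .
\]
Hence $d^\nabla A(\partial_s\wedge X)=\xi X$ and $d^\nabla A(X\wedge Y)=0$, which proves (i).

Next, by \eqref{Sha3},
\[
\dv A^{-1}=\Big((\mu^{n-1})'+(n-1)(\mu^{n-1}-\mu^{-1})\frac{\rho'}{\rho}\Big)ds
=(n-1)\mu^{n-2}\xi\,ds .
\]
So (ii) holds on the collar with
\[
\omega(s)=\exp\Big(-(n-1)\int_0^s\frac{\xi}{\mu}\Big).
\]
This function is even and is constant for $|s|\geq2R$. It therefore extends by a constant to $\Sigma$.

Finally, write $\mu=e^{-x}$ with $x\geq0$. Then
\[
\tr A-\tr A^{-1}=2\big(\sinh((n-1)x)-(n-1)\sinh x\big),
\]
which is positive if $x>0$ and $n\geq3$.
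\end{proof}

For $n=2$ the last expression vanishes identically, in agreement with Theorem \ref{Intt0}.

\begin{proposition}\label{Shap1}
Suppose that $\Sigma$ is embedded in a closed manifold with $a<\Q<b$, with induced metric a constant multiple of $g$, with shape operator $A$, and with normal curvature $P_0>A^2$. Suppose also that some admissible $P_1$ satisfies
\be\label{Sha4}
\int_\Sigma\omega\,\tr\big(A-A^{-1}P_1\big)\,dV_g>0 .
\ee
Then the manifold has a metric with $a<\Q<b$ which contains a band of curvature $K=1$ with $\Sigma$ as a slice.
\end{proposition}

\begin{proof}
For $f=K^{1/n}$ we have $\dot F=\frac1nA^{-1}$. By Lemma \ref{Shal1}(ii), which is unaffected by a constant rescaling of $g$,
\[
nL_P\phi=\omega^{-1}\dv(\omega A^{-1}\nabla\phi)+V_P\,\phi,\qquad V_P=\tr(A-A^{-1}P).
\]
This operator is self-adjoint for the weight $\omega$. Its largest eigenvalue is
\[
\Lambda(P)=\max_{\phi\neq0}\frac{\int\omega\big(V_P\phi^2-\langle A^{-1}\nabla\phi,\nabla\phi\rangle\big)}{\int\omega\phi^2}.
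\]
It depends continuously on $P$ and has a smooth positive eigenfunction. Since $V_{P_0}<0$, we have $\Lambda(P_0)<0$. Testing with $\phi=1$ and using \eqref{Sha4} gives $\Lambda(P_1)>0$. Hence $\Lambda(P)=0$ for some $P$ on the segment from $P_0$ to $P_1$. This $P$ is admissible, and Proposition \ref{Defp1} applies.
\end{proof}

\section{Bands of constant Gauss curvature}\label{Gau}

Multiplying a metric by a constant $a>1$ divides $\Q$ by $a$ and the Gauss curvature by $a^{n/2}$. So it is enough to construct bands with $K=1$ under suitable strict bounds on $\Q$.

\subsection{Pinched curvature}

\begin{proposition}\label{Gaup1}
For $n\geq3$ and $\epsilon>0$ there is a closed $(n+1)$-manifold with $1<\Q<1+\epsilon$ which contains a band of curvature $K=1$.
\end{proposition}

\begin{proof}
Put $\gamma=\epsilon/2$ and $c=1+\gamma$, and define $r_0$ by $\sqrt c\tanh(\sqrt c\,r_0)=1$. We shall choose constants $\tau$, $R\geq1$, $W$ and $\theta$, in this order.

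\emph{Step 1. The hypersurface.} Take the manifold of Lemma \ref{Forl1} with
\be\label{Gau1}
W>\max\{\sqrt c\,(r_0+1),\,2\sqrt\gamma\,R\},
\ee
and rescale it to have curvature $-c$. Let $\Sigma$ be the equidistant hypersurface at distance $r_0$ on one side of $Y_1$. Its shape operator is $I$, so its induced metric $g$ has curvature $-c+1=-\gamma$. It is homothetic to $Y_1$, and $Y_2$ corresponds to a hypersurface $Z\subset\Sigma$ with a collar of radius $W/\sqrt\gamma>2R$. Let $A$ be the field of Section \ref{Sha}.

For $|t|\leq1$ the ambient metric is $dt^2+u(t)^2g$, where $u''=cu$ and $u(0)=u'(0)=1$. Replace it by
\[
\bar g=dt^2+u(t)^2g+2t\zeta(t)\,g(A-I).
\]
Now $\Sigma$ has induced metric $g$ and shape operator $A$.

For $\tau\leq\frac12$, the field $A-I$ and its first two covariant derivatives are bounded by $C(n,\gamma)\tau$, independently of $R\geq1$ and $W$. Indeed, $\chi$, $\rho^{-n}$ and $\rho'/\rho$ are bounded together with their derivatives. We can therefore fix $\tau=\tau(n,\gamma)\in(0,\frac12]$ so that $\bar g$ is a metric and
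\be\label{Gau2}
1+\frac\gamma2\leq\Q\leq1+\frac{3\gamma}2\ \ \text{on }M,\qquad
A^2<\Big(1+\frac\gamma2\Big)I\ \ \text{on }\Sigma .
\ee
In particular $P_0>A^2$. Also $\tr A^{-1}\leq2n$, and by \eqref{Sha2},
\be\label{Gau3}
|\xi|\leq C\rho^{-n},\qquad\xi=0\ \text{ for }|s|\leq R,
\ee
with $C$ independent of $R$ and $W$.

\emph{Step 2. An admissible normal curvature.} For $0<\theta\leq\gamma/2$ put
\[
P_1=\Big(1+\theta+\frac{4\xi^2}{\gamma}\Big)I .
\]
By \eqref{For2}, \eqref{Gau2} and Lemma \ref{Shal1}(i),
\[
(\Q[P_1]-1)(\alpha+\nu\wedge X)\geq\frac\gamma2|\alpha|^2-2|\xi||\alpha||X|+\Big(\theta+\frac{4\xi^2}\gamma\Big)|X|^2
\geq\frac\gamma4|\alpha|^2+\theta|X|^2 .
\]
If $R$ is large, then $|\xi|\leq\gamma/4$ by \eqref{Gau3}. In that case $P_1\leq(1+\gamma)I$, and
\[
\Q[P_1]\leq1+\frac{3\gamma}2+|\xi|<1+\epsilon .
\]
So $P_1$ is admissible for $a=1$ and $b=1+\epsilon$.

\emph{Step 3. The integral inequality.} By Lemma \ref{Shal1}(ii) and (iii),
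\[
\int_\Sigma\omega\,(\tr A-\tr A^{-1})\geq c_1\vol(Z),\qquad
c_1=\int_{-1}^1(\tr A-\tr A^{-1})\rho^{n-1}ds>0 .
\]
The constant $c_1$ depends only on $n$, $\gamma$ and $\tau$. Using \eqref{Gau3} and $\omega\leq1$, we obtain
\[
\int_\Sigma\omega\,\tr(A-A^{-1}P_1)\geq\Big(c_1-C'\int_R^\infty\rho^{-n-1}ds\Big)\vol(Z)-2n\theta\vol(\Sigma),
\]
with $C'$ independent of $R$ and $W$. Fix $R$ so large that $|\xi|\leq\gamma/4$ and the bracket is positive. Next fix $W$ as in \eqref{Gau1}, and with it the manifold. Finally choose $\theta$ so small that the right side is positive. Proposition \ref{Shap1} now gives the band.
\end{proof}

By compactness, the metric just constructed satisfies $\Q>a_0$ for some $a_0>1$. Put $k_0=a_0^{-n/2}$. For $k\in(k_0,1)$, multiplying the metric by $k^{-2/n}$ gives the metric and the band of Theorem \ref{Intt1}.

\subsection{Arbitrary values of the Gauss curvature}
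Here we let $\tau$ tend to $1$ instead of $0$.

\begin{proposition}\label{Gaup2}
Let $n\geq3$, and let $M$ be given by Lemma \ref{Forl1} with $W=3$. For every $a>1$, $M$ has a metric with $\Q>a$ which contains a band of curvature $K=1$.
\end{proposition}

\begin{proof}
Apply Section \ref{Sha} with $\Sigma=Y_1$, $Z=Y_2$ and $\gamma=R=1$, and put
\[
P_1=(a+1+4\xi^2)I .
\]
As $\tau\uparrow1$, the function $\mu$ decreases to $(1-\chi\rho^{-n})^{1/n}$. This limit is positive for $s\neq0$ and is comparable to $|s|^{2/n}$ near $s=0$. Hence $\xi$ stays bounded. Since $2/n<1$, the integral of $\tr A^{-1}$ also stays bounded. On the other hand $2(n-1)/n>1$, so by monotone convergence
\[
\int_\Sigma\omega\tr A\geq\vol(Z)\int_{-1}^1\mu^{1-n}\,ds\longrightarrow\infty .
\]
We may therefore fix $\tau<1$ so that \eqref{Sha4} holds.

For small $\delta>0$, let $\bar g$ be $\delta^2$ times the hyperbolic metric outside the collar $|t|\leq1$ of $\Sigma$, and on the collar let
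\[
\bar g=\delta^2\big(dt^2+\cosh^2t\;g+2\delta\,t\zeta(t)\,gA\big).
\]
In this metric $\Sigma$ has induced metric $\delta^2g$ and shape operator $A$. As $\delta\to0$, the metric $\delta^{-2}\bar g$ converges smoothly to the hyperbolic one. So for small $\delta$,
\[
\Q\geq a+\frac1{4\delta^2}\ \ \text{on }M,\qquad P_0>A^2\ \ \text{on }\Sigma .
\]
With norms taken in $\delta^2g$, Lemma \ref{Shal1}(i) holds with $|\xi|/\delta$ in place of $|\xi|$. Therefore
\[
(\Q[P_1]-a)(\alpha+\nu\wedge X)\geq\Big(\frac{|\alpha|}{2\delta}-2|\xi||X|\Big)^2+|X|^2 .
\]
The right side is positive unless $\alpha=0$ and $X=0$. Thus $P_1$ is admissible with $b=\infty$, and Proposition \ref{Shap1} applies.
\end{proof}

Taking $a=k^{-2/n}$ and multiplying the metric by $a$ gives the metric and the band of Theorem \ref{Intt2}.

\section{Curvature quotients}\label{Quo}

Let $f$ be given by \eqref{Int3}. Put $p=n-l$ and $y_i=1/\kappa_i$, and let $S_p=\binom np H_p$. Then $f=H_p(y)^{-1/p}$, and so
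\be\label{Quo1}
\Theta(\kappa):=\frac{\sum f_i\kappa_i^2}{\sum f_i}=\frac{\sum\partial_iS_p(y)}{\sum y_i^2\,\partial_iS_p(y)} .
\ee

\begin{lemma}\label{Quol1}
If $p\leq2$ and $\sigma<1$, then no manifold with $\sec\leq-1$ contains a band of curvature $f=\sigma$.
\end{lemma}

\begin{proof}
For $p=1$ we have $\Theta=n/\sum y_i^2\leq f^2$. For $p=2$, Newton's inequalities give
\[
\sum y_i^2\partial_iS_2=S_1S_2-3S_3\geq\frac2nS_1S_2,
\]
while $\sum\partial_iS_2=(n-1)S_1$. So again $\Theta\leq f^2$. Since $P_0\geq I$ and $\sigma<1$, the zeroth order coefficient of $L_{P_0}$ is negative. The normal speed of the slices of a band would be, up to sign, a positive solution of $L_{P_0}\phi=0$. This is impossible at its maximum.
\end{proof}

\begin{proposition}\label{Quop1}
If $p\geq3$ and $\sigma\in(0,1)$, there is a closed $(n+1)$-manifold with $1<\Q<b_p$ which contains a band of curvature $f=\sigma$.
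\end{proposition}

\begin{proof}
Since $p\geq3$, the integer $m$ in \eqref{Int5} satisfies $p/2<m<p$. Consider the tube of radius $r$ about a totally geodesic $\mathbb{H}^m$ in $\mathbb{H}^{n+1}$, and put $z=\tanh r$. Its principal curvatures $\kappa(r)$ are $z$, with multiplicity $m$, and $1/z$, with multiplicity $n-m$. Let $h(r)=f(\kappa(r))$. We have $h\to1$ as $r\to\infty$. Since $S_p(y)\geq z^{p-2m}$, we also have $h\to0$ as $r\to0$. Moreover,
\be\label{Quo2}
h'(r)=\sum f_i(1-\kappa_i^2)=\big(1-\Theta(\kappa(r))\big)\sum f_i .
\ee

We claim that
\be\label{Quo3}
b_p\,\Theta(\kappa(r))>1\qquad\text{for all }r>0 .
\ee
The numbers $y_i\partial_iS_p/S_p$ lie in $(0,1]$ and add up to $p$. Let $\beta_1$ be their sum over the $m$ indices with $y_i=1/z$, and let $\beta_2=p-\beta_1$. Then $\beta_1\leq m$, so $b_p\beta_2\geq\beta_1$. By \eqref{Quo1},
\[
\Theta=\frac{\beta_1z^2+\beta_2}{\beta_1+\beta_2z^2}.
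\]
If $\beta_1\leq\beta_2$, then $\Theta\geq1>1/b_p$. If $\beta_1>\beta_2$, we add the inequalities $b_p\beta_2\geq\beta_1$ and $b_p\beta_1z^2>\beta_2z^2$. This proves \eqref{Quo3}.

Let $r_1$ be the largest solution of $h(r)=\sigma/\sqrt{b_p}$. For $r>r_1$ we have $h(r)>h(r_1)$, so the number $c=\sigma^2/h(r)^2$ is less than $b_p$. It tends to $b_p$ as $r\downarrow r_1$. There are values $r>r_1$, arbitrarily close to $r_1$, with $h'(r)>0$. By \eqref{Quo2} and \eqref{Quo3}, we can fix one of them so that
\be\label{Quo4}
1<c\,\Theta(\kappa(r))<c<b_p .
\ee

Take $M$ from Lemma \ref{Forl1} with $W>r$. Let $\Sigma$ be the tube of radius $r$ about $Y_{n+1-m}$. It is connected, since $n+1-m\geq2$. Rescale $M$ to have curvature $-c$. The principal curvatures of $\Sigma$ become $\sqrt c\,\kappa(r)$, so $f=\sigma$ on $\Sigma$. The mixed term in \eqref{For2} vanishes, because the ambient curvature is constant. By \eqref{Quo4}, the field $P=c\,\Theta(\kappa(r))I$ is thus admissible for $a=1$ and $b=b_p$. By \eqref{For3} and \eqref{Quo1} we have $L_P1=0$, and Proposition \ref{Defp1} applies.
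\end{proof}

\section{Nonuniqueness and foliation}\label{Unf}

\begin{proof}[Completion of the proofs of Theorems \ref{Intt1}, \ref{Intt2} and \ref{Intt3}]
It remains to prove the assertions about problem \eqref{Int1}. In each construction, $\tM$ is $\mathbb{H}^{n+1}$ with a metric bi-Lipschitz equivalent to the hyperbolic one. By the Morse lemma for quasi-geodesics, the identity induces a homeomorphism of the two ideal boundaries.

In Theorems \ref{Intt1} and \ref{Intt2} the slices of the band are graphs over $Y_1$ in its collar. Their lifts to the collar of $\Pi_1$ are disjoint, properly embedded, and at bounded distance from $\Pi_1$. Each lift bounds a closed region $C$ on the side opposite to $\nu$. This region is connected and locally convex, and hence convex, since $\tM$ is a Hadamard manifold. All these regions are at finite Hausdorff distance from the same half-space bounded by $\Pi_1$. So they have the same ideal boundary, a closed hemisphere. They are distinct solutions of \eqref{Int1}, with $\Omega$ the complementary open hemisphere.

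In Theorem \ref{Intt3} the same argument gives convex regions at finite Hausdorff distance from $\Pi_{n+1-m}$. Their common ideal boundary is the $(m-1)$-sphere $\partial_\infty\Pi_{n+1-m}$.
\end{proof}

For a metric constructed in Section \ref{Gau}, let $\widehat M\cong\Sigma\times\mathbb{R}$ be the cover of $M$ corresponding to $\pi_1(\Sigma)$. The band lifts to $\widehat M$. The convex core of $\widehat M$ lies on the convex side of every slice, so the band is contained in one component $E$ of the complement of the core. A \emph{monotone foliation} of $E$ is a continuous function $\psi:E\to(0,\infty)$ with the following property: each nonempty level set $\{\psi=x\}$ is a smooth closed strictly convex hypersurface with $K=x$, and it bounds the convex region $\widehat M\setminus\{\psi>x\}$. The foliations of \cite{L91} are of this kind.

\begin{corollary}\label{Unfc1}
The end $E$ has no monotone foliation.
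\end{corollary}

\begin{proof}
Suppose that $\psi$ is one, and let $S$ be a slice of the band. At a maximum or minimum point of $\psi|_S$, the slice is tangent to a level set of $\psi$. The outward normals agree there. Otherwise the two convex regions, lifted to $\tM$, would have disjoint interiors, whereas both contain the lift of $\widehat M\setminus E$. Comparing shape operators at the two points gives
\[
\max_S\psi\leq k\leq\min_S\psi .
\]
So every slice lies in the hypersurface $\{\psi=k\}$. This is impossible, since the band is open.
\end{proof}

\begin{corollary}\label{Unfc2}
In each of Theorems \ref{Intt1}, \ref{Intt2} and \ref{Intt3} (with $p\geq3$), and for every integer $N\geq2$, there is a nonempty $C^\infty$-open set of metrics on $M$, with the stated curvature bounds, for which problem \eqref{Int1} has at least $N$ solutions with the same $\Omega$.
\end{corollary}

\begin{proof}
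Let $v\in(-1,1)$ be the parameter of the band, increasing in the direction of $\nu$. Choose a smooth function $\vartheta(v)$ having $N$ zeros in $(-\frac12,\frac12)$ at which $\vartheta'>0$. For small $\delta>0$, solve \eqref{Def2} near $\operatorname{supp}\zeta(v)$, with $\sigma+\delta\vartheta(v)$ in place of $\sigma$ and with $w=0$ on $\{v=0\}$. The solution tends smoothly to $0$ with $\delta$. Hence for small $\delta$ the metric $e^{2\zeta(v)w}\bar g$ satisfies the same strict curvature bounds.

In this metric the slices with $|v|<\frac12$ have $f=\sigma+\delta\vartheta(v)$. At each of the $N$ zeros, the normal speed $\phi>0$ of the slices satisfies $L_{P_0}\phi=-\delta\vartheta'<0$. By the maximum principle and the Fredholm alternative, $L_{P_0}:C^{2,\alpha}\to C^\alpha$ is invertible. By the implicit function theorem, these $N$ hypersurfaces persist under every sufficiently small perturbation of the metric. Their lifts solve \eqref{Int1} with the same $\Omega$, as above.
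\end{proof}

\end{document}
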